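\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\osc}{\mathrm{osc}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\hyp}[2]{\medskip\noindent{\bf #1} \textsl{#2}\par\medskip}
\newcommand{\step}[2]{\medskip\noindent #1.- \textsl{#2}}

\begin{document}

\title[When is coercivity enough?]{Lipschitz Regularity for Degenerate Integro-Differential Equations: When is Coercivity Enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barles, Ley and Topp proved Lipschitz estimates for degenerate L\'evy--It\^o equations under the structure condition $H_p\cdot p-H\geq b|p|^m-K$, $m>1$, and the bound $|H_x|\leq C(1+|p|^m)$. We show that the structure condition can be replaced by mere coercivity when the jumps satisfy a Hardy inequality, as all stable measures do, however degenerate. This cannot be done in general: in dimension $d\geq4$, coercivity is enough for every admissible jump function if and only if the L\'evy measure has finite variation. For arbitrary L\'evy measures and under the structure condition, we find the exact range of exponents $k$ allowed in $|H_x|\leq C(1+|p|^k)$ when $|H_p|\leq C(1+|p|^{m-1})$. It is $k\leq m+1$ for $m\leq2$ and $k<2m-1$ for $m>2$. As an application we solve the periodic ergodic problem without the structure condition.
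\end{abstract}

\maketitle

\section{Introduction}

Gradient bounds are the usual first step towards the ergodic problem and the large time behavior of Hamilton--Jacobi equations. For second-order equations with a degenerate diffusion, they come from the Hamiltonian in one of two ways. The first is the weak Bernstein method of Barles~\cite{Ba}, used as in~\cite{BS} with the \emph{structure condition}
\begin{equation}\label{structure}
H_p(x,p)\cdot p-H(x,p)\geq b_m|p|^m-K,\qquad m>1 .
\end{equation}
The second goes back to Lions~\cite{Li} for the Laplacian, and was extended to degenerate diffusions by Capuzzo Dolcetta, Leoni and Porretta~\cite{CDLP}, see also~\cite{AT}. In place of~\eqref{structure}, it only asks for the \emph{coercivity} $H(x,p)\geq b_m|p|^m-K$.

Barles, Ley and Topp~\cite{BLT} carried the first approach over to the equation
\begin{equation}\label{eq}
\lambda u-\Tr(A(x)D^2u)-\I^j(u,x)+H(x,Du)=0\quad\mbox{in }\R^d ,
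\end{equation}
where $\lambda\geq0$, $A\geq0$, and $\I^j$ is the L\'evy--It\^o operator
\[
\I^j(\phi,x)=\int_{\R^d}[\phi(x+j(x,z))-\phi(x)-\mathbf 1_B(z)D\phi(x)\cdot j(x,z)]\,\nu(dz).
\]
Their main result \cite[Theorem 3.1]{BLT} needs no ellipticity. It states that bounded uniformly continuous solutions are Lipschitz continuous if \eqref{structure} holds and $|H_x|\leq C(1+|p|^m)$.

Davini and Ishii~\cite{DI} have recently extended this theorem to measures on abstract spaces which depend on $x$ through finite perturbations. Ciomaga, L\^e, Ley and Topp~\cite{CLLT} treat more general $x$-dependent measures, and obtain Lipschitz bounds when the operator has order less than one or is weakly elliptic. Both papers keep the two conditions of~\cite{BLT} on $H$. As far as we know, \eqref{structure} has been avoided only for operators of order less than one~\cite{BKLT,BaT}, or by using ellipticity~\cite{BCCI,BiT,BST}. The nonlocal Bernstein technique of~\cite{CDV,RTW} also concerns elliptic kernels.

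The aim of this paper is to decide whether the second approach has a counterpart for~\eqref{eq}, and to find the exact scope of the first. We stay with the operators of~\cite{BLT}, and we write the bound on the $x$-dependence as $|H_x|\leq C(1+|p|^k)$. There are three main results.

\smallskip
\emph{Coercivity is enough under a Hardy inequality} (Theorem~\ref{teo1} and Corollary~\ref{cor1}). The inequality, called (D) below, is not an ellipticity condition. For jumps which are Lipschitz in $z$, it holds for every L\'evy measure whose radial densities are comparable to nonincreasing ones, whatever its order and its angular part. Every $k<2m-1$ is allowed, and no quantitative regularity in $p$ is needed, so that $H=(2+\sin p_1)|p|^m-f(x)$ is covered for $f$ bounded and Lipschitz. If the large jumps have a first moment, the estimate does not involve $\osc(u)$.

\smallskip
\emph{Coercivity is not enough in general} (Theorem~\ref{teo3}). Let $d\geq4$ and let $\nu$ be any L\'evy measure with $\int_B|z|\nu(dz)=\infty$. We construct a jump function independent of $x$, a bounded perturbation $H$ of $|p|^m$, and a bounded uniformly continuous solution with unbounded gradient. All the hypotheses of \cite[Theorem 3.1]{BLT} hold, except~\eqref{structure}. There is no such example if $\int_B|z|\nu(dz)<\infty$, and in particular none for second-order equations.

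\smallskip
\emph{The optimal growth of $H_x$ under~\eqref{structure}} (Theorem~\ref{teo2} and Corollary~\ref{corsharp}). For arbitrary L\'evy measures, the exponent $k=m$ of~\cite{BLT} can be replaced by any $k<m+1$, and the solution need not be uniformly continuous. For coercive Hamiltonians with $|H_p|\leq C(1+|p|^{m-1})$, the exact range is $k\leq m+1$ if $m\leq2$, and $k<2m-1$ if $m>2$.

\smallskip
Let us describe the idea behind the first result. For $-\Delta u+H=0$, the Bernstein computation bounds $|D^2u|^2$ at a maximum point of $|Du|$, and one concludes from $H^2=(\Delta u)^2\leq d|D^2u|^2$. For a L\'evy operator, $|D^2u|^2$ becomes $\int|Dw|^2d\nu$ and $\Delta u$ becomes $\int w\,d\nu$, where $w(z)=u(x+z)-u(x)-Du(x)\cdot z$. The missing link is thus a Hardy inequality for $\nu$. To use it for viscosity solutions, we give different weights to the two viscosity inequalities, an idea taken from~\cite{CDLP,AT}. We then replace $w$ by a function inserted between the increments of $u$ at the two points, built with convolutions in the manner of Lasry and Lions~\cite{LL}. This is Lemma~\ref{key}.

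Some questions remain open. We do not claim that (D) is necessary for a given operator. In Theorem~\ref{teo3} the solution is smooth, so it is the global bound that fails. Moreover the perturbation is only uniformly continuous in $p$, as~\cite{BLT} permits, and we do not know whether an example exists with $|H_p|\leq C(1+|p|^{m-1})$. Finally, we do not know the best exponent $k$ under (D) and coercivity alone when $m\leq2$.

\bigskip
\noindent{\bf Basic notation and organization of the paper.}
Solutions are viscosity solutions in the sense of~\cite{BI}. The open ball of radius $r$ centered at the origin is $B_r$, and $B=B_1$. Matrices carry the Frobenius norm, and $\varrho_r$ is a standard mollifier supported in $B_r$. We set
\[
\LL\phi(x)=\Tr(A(x)D^2\phi(x))+\I^j(\phi,x).
\]
By \emph{the data} we mean $d$ and the constants in the assumptions.

Section~\ref{sec2} introduces the Hardy inequality and derives two estimates at a doubled maximum point. The Lipschitz bounds are proved in Section~\ref{sec3}, and their optimality in Section~\ref{sec4}. Section~\ref{sec5} deals with the ergodic problem. The Appendix contains the construction behind Theorem~\ref{teo3}.

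\section{A Hardy inequality for the jumps and its consequences.}\label{sec2}

The following four assumptions are in force throughout the paper.

\hyp{(A)}{$A=\sigma\sigma^T$, where $\sigma$ is bounded and $L_\sigma$-Lipschitz.}

\hyp{(M)}{$\int_{\R^d}\min(1,|z|^2)\,\nu(dz)\leq C_\nu$.}

\hyp{(J)}{The function $j$ is Borel and, for all $x,y,z\in\R^d$,
\begin{gather*}
|j(x,z)|\leq C_j|z|,\qquad |j(x,z)-j(y,z)|\leq C_j|z||x-y|,\\
\int_{B^c}|j(x,z)-j(y,z)|\,\nu(dz)\leq C_j|x-y|.
\end{gather*}}

\hyp{(H)}{$H$ is uniformly continuous in $\R^d\times B_R$ for each $R>0$.}

They all follow from the hypotheses of \cite[Theorem 3.1]{BLT}. The Hardy inequality, which is assumed only where stated, is the following.

\hyp{(D)}{There are $C_1,C_2\geq0$ such that, for all $x\in\R^d$ and all nonnegative Lipschitz functions $w\in C^1(\R^d)$ vanishing near the origin,
\[
\int_Bw(j(x,z))\,\nu(dz)\leq C_1\|Dw\|_\infty+C_2\Big(\int_B|Dw(j(x,z))|^2\nu(dz)\Big)^{1/2}.
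\]}

\subsection{Operators satisfying (D).}

\begin{prop}\label{examples}
Suppose that the restriction of $\nu$ to $B$ is a sum $\nu_1+\nu_2$ of nonnegative measures, where $\int|z|\,\nu_1(dz)<\infty$ and, in polar coordinates $z=\rho\theta$,
\[
\nu_2(dz)=n(\rho,\theta)\,d\rho\,\pi(d\theta),\qquad n(\rho',\theta)\leq\Theta\,n(\rho,\theta)\quad\mbox{for }0<\rho\leq\rho' .
\]
Here $\pi$ is any finite measure on the sphere and $\Theta\geq1$. If $\nu_2\neq0$, suppose also that $j(x,\cdot)$ is $C_j$-Lipschitz in $B$ for each $x$. Then (D) holds with
\[
C_1=C_j\int|z|\,\nu_1(dz),\qquad C_2=2C_j\Big(\Theta\int|z|^2\nu_2(dz)\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
For $\nu_1$ we use $w(j(x,z))\leq C_j|z|\,\|Dw\|_\infty$. For $\nu_2$, set $g(z)=|Dw(j(x,z))|$. Since $j(x,0)=0$, we have $w(j(x,z))\leq C_j|z|\int_0^1g(sz)\,ds$. A change of variable in $\rho$ gives $\int g(sz)^2\nu_2(dz)\leq\Theta s^{-1}\int g^2d\nu_2$ for $0<s<1$. We conclude by the Cauchy--Schwarz inequality and $\int_0^1s^{-1/2}ds=2$.
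\end{proof}

This covers stable, tempered and truncated stable measures with an arbitrary spectral measure $\pi$, even a single Dirac mass. It allows $j(x,z)=g(x)z$ with $g$ a bounded Lipschitz matrix, possibly singular.

\subsection{Estimates at a doubled maximum point.}\label{setting}

Let $u$ be a bounded upper semicontinuous subsolution of~\eqref{eq}. Let $v$ be a bounded lower semicontinuous supersolution of the same equation with a continuous Hamiltonian $\tilde H$ in place of $H$. Let $\varphi$ be $L$-Lipschitz in $\R^d$, let $\psi\in C^2_b(\R^d)$, and suppose that
\[
u(x)-v(y)-\varphi(x-y)-\psi(y)
\]
has a global maximum at $(\bar x,\bar y)$. We write $h=\bar x-\bar y$, $r=|h|$, and we suppose that, for some $p\in\R^d$ and $\kappa>0$,
\begin{equation}\label{quad}
c(\eta):=\varphi(h+\eta)-\varphi(h)-p\cdot\eta\leq\tfrac\kappa2|\eta|^2\quad\mbox{for all }\eta\in\R^d .
\end{equation}
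Then $|p|\leq L$, so $c$ is $2L$-Lipschitz. Define
\begin{align*}
a(\xi)&=u(\bar x+\xi)-u(\bar x)-p\cdot\xi,\\
b(\xi)&=(v+\psi)(\bar y+\xi)-(v+\psi)(\bar y)-p\cdot\xi .
\end{align*}
Maximality says that
\begin{equation}\label{ab}
a(\xi)-b(\xi')\leq c(\xi-\xi')\quad\mbox{for all }\xi,\xi'\in\R^d .
\end{equation}
With $j_1=j(\bar x,z)$ and $j_2=j(\bar y,z)$, the role of $|D^2u|^2$ is played by
\[
\D=\int_B\big[b(j_2)-a(j_1)+2\kappa|j_1-j_2|^2\big]\nu(dz),
\]
whose integrand is nonnegative by~\eqref{quad} and~\eqref{ab}.

\begin{lema}\label{doubling}
Let $C_0=2L_\sigma^2+2C_j^2C_\nu+C_j$. The functions $a(j_1)$ and $b(j_2)$ are $\nu$-integrable in $B$ and, for every $t\geq0$,
\begin{multline*}
(1+t)\big[\lambda u(\bar x)+H(\bar x,p)\big]-\big[\lambda v(\bar y)+\tilde H(\bar y,p-D\psi(\bar y))\big]+\D\\
\leq t\int_Ba(j_1)\,d\nu+t\int_{B^c}[u(\bar x+j_1)-u(\bar x)]\,d\nu\\
+\tfrac\kappa2t^2\|\sigma\|_\infty^2+C_0(\kappa r^2+Lr)+\|\LL\psi\|_\infty .
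\end{multline*}
\end{lema}

\begin{proof}
Let $\tilde v=v+\psi$. By~\eqref{quad}, $(\bar x,\bar y)$ is a global maximum point of $u(x)-\tilde v(y)-p\cdot(x-y)-\frac\kappa2|x-y-h|^2$. We use the nonlocal Jensen--Ishii lemma of Barles and Imbert \cite[Lemma 1 and its corollaries]{BI}. For all $\delta,\varepsilon\in(0,1)$, it provides symmetric matrices $X,Y$ with
\begin{equation}\label{matrix}
X\xi\cdot\xi-Y\xi'\cdot\xi'\leq\kappa|\xi-\xi'|^2+\varepsilon(|\xi|^2+|\xi'|^2)\quad\mbox{for all }\xi,\xi',
\end{equation}
for which the viscosity inequalities hold up to $\varepsilon$, the integrals over $B_\delta$ being taken on the test function. Thus, with $e=\varepsilon+\frac\kappa2C_j^2\int_{B_\delta}|z|^2d\nu$,
\begin{align*}
\lambda u(\bar x)+H(\bar x,p)&\leq\Tr(A(\bar x)X)+\int_{B\setminus B_\delta}a(j_1)\,d\nu\\
&\quad+\int_{B^c}[u(\bar x+j_1)-u(\bar x)]\,d\nu+e,\\
\lambda v(\bar y)+\tilde H(\bar y,p-D\psi(\bar y))&\geq\Tr(A(\bar y)Y)+\int_{B\setminus B_\delta}b(j_2)\,d\nu\\
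&\quad+\int_{B^c}[\tilde v(\bar y+j_2)-\tilde v(\bar y)]\,d\nu-\LL\psi(\bar y)-e .
\end{align*}
We multiply the first inequality by $1+t$ and subtract the second. Applying~\eqref{matrix} to the columns of $\sqrt{1+t}\,\sigma(\bar x)$ and $\sigma(\bar y)$, and using $\sqrt{1+t}-1\leq t/2$, we get
\[
(1+t)\Tr(A(\bar x)X)-\Tr(A(\bar y)Y)\leq\tfrac\kappa2t^2\|\sigma\|_\infty^2+2\kappa L_\sigma^2r^2+\varepsilon(2+t)\|\sigma\|_\infty^2 .
\]
By maximality and (J), the first integral over $B^c$ exceeds the second by at most $L\int_{B^c}|j_1-j_2|\,d\nu\leq C_jLr$.

Now let $\varepsilon\to0$ and $\delta\to0$. Since $a(\xi)\leq\frac\kappa2|\xi|^2$ and $-b(\xi)\leq\frac\kappa2|\xi|^2$, the integrals of $a(j_1)$ and $-b(j_2)$ converge in $[-\infty,\infty)$. The combined inequality shows that both limits are finite. It remains to note that $\int_B[a(j_1)-b(j_2)]\,d\nu\leq-\D+2\kappa C_j^2C_\nu r^2$.
\end{proof}

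The next lemma is the substitute for $(\Delta u)^2\leq d|D^2u|^2$.

\begin{lema}\label{key}
If (D) holds, then $\displaystyle\int_Ba(j_1)\,d\nu\leq2C_1L+C_2\sqrt{12\kappa\D}$.
\end{lema}

\begin{proof}
Define
\begin{gather*}
\bar a(\xi)=\sup_{\xi'}\{a(\xi')-2L|\xi-\xi'|\},\qquad
w(\xi)=\sup_{\xi'}\{\bar a(\xi')-\kappa|\xi-\xi'|^2\},\\
\underline b(\xi)=\inf_{\xi'}\{b(\xi')+2\kappa|\xi-\xi'|^2\}.
\end{gather*}
As $c$ is $2L$-Lipschitz, \eqref{ab} still holds with $\bar a$ in place of $a$. Together with~\eqref{quad}, this gives
\begin{equation}\label{sandwich}
a(\xi)\leq w(\xi)\leq b(\xi')+\kappa|\xi-\xi'|^2\quad\mbox{for all }\xi,\xi'.
\end{equation}
In particular $w(0)=0$ and $w\leq\underline b$. The function $w$ is $2L$-Lipschitz, and $w+\kappa|\cdot|^2$ is convex. The function $\underline b$ is finite and semiconcave, so $G=\underline b-w$ is continuous and nonnegative.

If $w$ is differentiable at $\xi$, semiconvexity and~\eqref{sandwich} give, for every $\eta$,
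\[
w(\xi)+Dw(\xi)\cdot\eta-\kappa|\eta|^2\leq w(\xi+\eta)\leq\underline b(\xi)+2\kappa|\eta|^2 .
\]
Taking $\eta=Dw(\xi)/(6\kappa)$, we find $|Dw|^2\leq12\kappa G$ almost everywhere.

Apply (D) at $\bar x$ to $\tilde w=(w-\varepsilon)^+*\varrho_\tau$, where $0<\tau<\varepsilon/(4L)$. This function vanishes in $B_{\varepsilon/(4L)}$, is $2L$-Lipschitz, and satisfies $|D\tilde w|^2\leq12\kappa\,G*\varrho_\tau$. Only the set $\{z\in B:|j_1|\geq\varepsilon/(4L)\}$ contributes to the integrals, and it has finite measure. So we may let $\tau\to0$, and then $\varepsilon\to0$ by monotone convergence, to obtain
\[
\int_Bw^+(j_1)\,d\nu\leq2C_1L+C_2\Big(12\kappa\int_BG(j_1)\,d\nu\Big)^{1/2}.
\]
The result follows, since $a\leq w^+$ and $G(j_1)\leq b(j_2)+2\kappa|j_1-j_2|^2-a(j_1)$.
\end{proof}

\section{Lipschitz regularity.}\label{sec3}

Let $m>1$ and $k\geq1$. We consider the following conditions, for all $x,y,p,q\in\R^d$ and with positive constants $b_m,K,L_H$.

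\hyp{(HC)}{$H(x,p)\geq b_m|p|^m-K$.}

\hyp{(H1)}{$\mu H(x,\mu^{-1}p)-H(x,p)\geq(1-\mu)(b_m|p|^m-K)$ for all $\mu\in(0,1)$.}

\hyp{(H2)$_k$}{$|H(x,p)-H(y,p)|\leq L_H|x-y|(1+|p|^k)$.}

\hyp{(H3)}{$|H(x,p)-H(x,q)|\leq L_H|p-q|(1+|p|+|q|)^{m-1}$.}

Condition (H1) is the form of~\eqref{structure} used in~\cite{BLT}. The condition (H2') of that paper implies (H) and (H2)$_m$.

We localize as in~\cite{BLT}. Given a bounded solution $u$, fix a smooth $\psi_1\geq0$ which vanishes in $B$ and equals $\osc(u)+1$ outside $B_2$, and let $\psi_\beta(y)=\psi_1(\beta y)$. By (M), (J) and dominated convergence,
\[
\|D\psi_\beta\|_\infty+\|\LL\psi_\beta\|_\infty=o_\beta(1),
\]
where $o_\beta(1)\to0$ as $\beta\to0$. Testing with $\pm\psi_\beta$ shows that $\lambda\|u\|_\infty\leq\|H(\cdot,0)\|_\infty$, which can be inserted in all the estimates below.

\subsection{Coercive Hamiltonians.}
Our first theorem compares $H$ with its $x$-derivative on a single sphere $|p|=L$. Set
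\[
H_*(L)=\inf_{x\in\R^d,\,|p|=L}H(x,p),\qquad
H^\sharp(L)=\sup_{x\neq y,\,|p|=L}\frac{|H(x,p)-H(y,p)|}{|x-y|}.
\]

\begin{teo}\label{teo1}{\bf (Lipschitz regularity from coercivity)}
Assume (D), and let $u$ be a bounded uniformly continuous solution of~\eqref{eq}. Let $L>0$ and
\[
T(L)=\sup_x\int_{B^c}\min\{L|j(x,z)|,\osc(u)\}\,\nu(dz).
\]
Then $u$ is $L$-Lipschitz in $\R^d$, provided that
\begin{equation}\label{criterion}
H_*(L)>\lambda\|u\|_\infty+T(L)+2C_1L+4(C_2+\|\sigma\|_\infty)\sqrt{L\,(H^\sharp(L)+2C_0L)} .
\end{equation}
\end{teo}

It is understood in~\eqref{criterion} that $H^\sharp(L)$ is finite.

\begin{proof}
Suppose that $u(x)-u(y)-L|x-y|=\varepsilon>0$ at some pair of points. For small $\beta$, the function $u(x)-u(y)-L|x-y|-\psi_\beta(y)$ attains a maximum, not less than $\varepsilon$, at some $(\bar x,\bar y)$. By uniform continuity, $r=|\bar x-\bar y|\geq r_0>0$ with $r_0$ independent of $\beta$.

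We are in the setting of Subsection~\ref{setting} with $v=u$, $\tilde H=H$, $\varphi=L|\cdot|$ and $\psi=\psi_\beta$. Since
\begin{equation}\label{cone}
|h+\eta|\leq\frac{r^2+|h+\eta|^2}{2r}=r+\frac hr\cdot\eta+\frac{|\eta|^2}{2r},
\end{equation}
condition~\eqref{quad} holds with $p=Lh/r$ and $\kappa=L/r$.

As $u(\bar x)>u(\bar y)$, and by (H), the left-hand side in Lemma~\ref{doubling} is at least
\[
t\big(H_*(L)-\lambda\|u\|_\infty\big)-H^\sharp(L)\,r+\D-o_\beta(1).
\]
On the right-hand side, maximality gives $u(\bar x+\xi)-u(\bar x)\leq L|\xi|$, so the integral over $B^c$ is at most $T(L)$. By Lemma~\ref{key} and Young's inequality,
\[
t\int_Ba(j_1)\,d\nu\leq2tC_1L+3\kappa t^2C_2^2+\D .
\]
The terms $\D$ cancel. Writing
\begin{gather*}
Z=H_*(L)-\lambda\|u\|_\infty-T(L)-2C_1L,\\
N=3C_2^2+\tfrac12\|\sigma\|_\infty^2,\qquad M=H^\sharp(L)+2C_0L,
\end{gather*}
we are left with $tZ\leq t^2LN/r+Mr+o_\beta(1)$ for all $t\geq0$.

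By~\eqref{criterion}, $Z>2\sqrt{LNM}$. Hence there is $\theta>0$, independent of $\beta$, such that $\theta Z-\theta^2LN-M>0$. The choice $t=\theta r$ gives
\[
r_0(\theta Z-\theta^2LN-M)\leq o_\beta(1),
\]
which is false for small $\beta$.
\end{proof}

\begin{cor}\label{cor1}
Assume (HC), (H2)$_k$ and one of the following.

\noindent (a) Condition (D) holds and $k<2m-1$.

\noindent (b) $A=0$, $\alpha\in(1,2)$ and $k<(\alpha m-1)/(\alpha-1)$. In $B$, the functions $j(x,\cdot)$ are $C_j$-Lipschitz and $\nu$ is comparable to $\rho^{-1-\alpha}d\rho\,\pi(d\theta)$, with $\pi$ a finite measure on the sphere.

Then every bounded uniformly continuous solution of~\eqref{eq} is Lipschitz continuous, and
\begin{equation}\label{bound}
\|Du\|_\infty\leq C\big(1+\lambda\|u\|_\infty+\osc(u)\big)^{1/m},
\end{equation}
where $C$ depends only on the data. If $\sup_x\int_{B^c}|j(x,z)|\nu(dz)$ is finite and is counted among the data, the term $\osc(u)$ can be omitted.
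\end{cor}

\begin{proof}
Let $L\geq1$. We have $H_*(L)\geq b_mL^m-K$ and $T(L)\leq C_\nu\osc(u)$, while $T(L)\leq CL$ under the first moment condition. So it suffices to bound the last two terms of~\eqref{criterion} by $CL^{m'}$ with $m'<m$. In case (a) we take $m'=(k+1)/2$.

In case (b), apply Proposition~\ref{examples} with $\nu_2$ the restriction of $\nu$ to $B_\delta$. This gives (D) with $C_1\leq C\delta^{1-\alpha}$ and $C_2\leq C\delta^{1-\alpha/2}$. The choice $\delta=L^{-(k-1)/\alpha}$ leads to $m'=1+(k-1)(\alpha-1)/\alpha<m$.
\end{proof}

\subsection{Arbitrary L\'evy measures.}
We now drop (D) and assume (H1). Case (i) of the next theorem contains \cite[Theorem 3.1]{BLT}.

\begin{teo}\label{teo2}{\bf (Lipschitz regularity from the structure condition)}
Assume (H1) and (H2)$_k$. A bounded continuous solution $u$ of~\eqref{eq} is Lipschitz continuous in $\R^d$ in each of the following cases:

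\noindent (i) $k<m+1$;

\noindent (ii) $k=m+1$, (H3) holds and $u$ is uniformly continuous;

\noindent (iii) $m>2$, $k<2m-1$, and (H3) and (HC) hold.

The Lipschitz constant depends only on the data, $\lambda\|u\|_\infty$, $\osc(u)$ and, in case (ii), the modulus of continuity of $u$.
\end{teo}

We make no exponential change of variables. We compare $u$ with a multiple of itself, as in the comparison proof of~\cite{BLT}, and we do so one dyadic scale at a time. The gain in $k$ in cases (ii) and (iii) comes from measuring $u$ from a smooth function $g$ just below it, and not from its infimum.

\begin{lema}\label{dyadic}
Assume (H1) and (H2)$_k$. There is $\varepsilon_0\in(0,1/2)$, depending only on the data, with the following property. Let $u$ be a bounded continuous solution of~\eqref{eq}, and let $g\in C^2_b(\R^d)$ and $\omega>0$ satisfy $0\leq u-g\leq\omega$. If $g$ is not constant, assume (H3). If $\Lambda\geq1$ and
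\begin{equation}\label{three}
\|Dg\|_\infty\leq\varepsilon_0\Lambda,\qquad K+\lambda\|u\|_\infty+\|\LL g\|_\infty\leq\varepsilon_0\Lambda^m,\qquad\omega\leq\varepsilon_0\Lambda^{m+1-k},
\end{equation}
then $u$ is $\Lambda$-Lipschitz.
\end{lema}

\begin{proof}
Say that $\rho>0$ is \emph{good} if $|u(x)-u(y)|\leq\Lambda\rho$ whenever $|x-y|\leq\rho$. In that case, subdividing segments,
\begin{equation}\label{good}
u(x)-u(y)\leq\Lambda(\rho+|x-y|)\quad\mbox{for all }x,y .
\end{equation}
The number $2\omega/\Lambda$ is good, because $\|Dg\|_\infty\leq\Lambda/2$. By~\eqref{good}, it suffices to show that if $\rho\leq2\omega/\Lambda$ is good, then so is $\rho/2$. Let
\[
\tau=\frac{\Lambda\rho}{4\omega}\leq\frac12,\qquad\mu=\frac1{1+\tau},\qquad
\varphi(\xi)=\frac\Lambda4\int_0^{|\xi|}\big(1+2\min(s/\rho,4)\big)\,ds .
\]
The function $\varphi$ is $(9\Lambda/4)$-Lipschitz. It satisfies $\varphi(\xi)\leq\frac\Lambda4(|\xi|+|\xi|^2/\rho)$, with equality for $|\xi|\leq4\rho$, and $\varphi(\xi)\geq\Lambda(\rho+|\xi|)$ for $|\xi|\geq4\rho$. We claim that
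\[
\Phi(x,y):=u(x)-u(y)-\tau(u-g)(y)-\varphi(x-y)\leq0 .
\]
For $|x-y|\leq\rho/2$ this gives $u(x)-u(y)\leq(\frac14+\frac3{16})\Lambda\rho$, so that $\rho/2$ is good.

If the claim fails, $\Phi(x,y)-\psi_\beta(y)$ has a positive maximum for small $\beta$, at some $(\bar x,\bar y)$. Since $u\geq g$, we have $u(\bar x)>u(\bar y)$ and, by~\eqref{good}, $0<r<4\rho$. By~\eqref{cone}, condition~\eqref{quad} holds with $p=D\varphi(h)$ and $\kappa=|p|/r$, and $\Lambda/4\leq|p|\leq9\Lambda/4$.

Apply Lemma~\ref{doubling} with $t=0$, $v=(1+\tau)u$, $\tilde H(y,q)=\mu^{-1}H(y,\mu q)$ and $\psi=\psi_\beta-\tau g$. Using $\D\geq0$ and (H), we obtain
\[
H(\bar x,p)-\mu^{-1}H\big(\bar y,\mu p+\mu\tau Dg(\bar y)\big)\leq\tau\big(\lambda\|u\|_\infty+\|\LL g\|_\infty\big)+C\Lambda\rho+o_\beta(1).
\]
Since $(1-\mu)/\mu=\tau$ and $|\mu p|\geq\Lambda/6$, condition (H1) at $(\bar y,\mu p)$ gives
\[
H(\bar y,p)-\mu^{-1}H(\bar y,\mu p)\geq\tau\big(b_m6^{-m}\Lambda^m-K\big).
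\]
By (H2)$_k$, and by (H3) if $g$ is not constant, the left-hand sides of these two inequalities differ by at most $C\rho\Lambda^k+C\tau\Lambda^{m-1}\|Dg\|_\infty$. Let $\beta\to0$, divide by $\tau$, and recall that $k\geq1$ and $\rho/\tau=4\omega/\Lambda$. We get
\[
b_m6^{-m}\Lambda^m\leq K+\lambda\|u\|_\infty+\|\LL g\|_\infty+C\Lambda^{m-1}\|Dg\|_\infty+C\omega\Lambda^{k-1}\leq C\varepsilon_0\Lambda^m ,
\]
with $C$ depending only on the data. This is false for small $\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
We check~\eqref{three}, using $\|\LL g\|_\infty\leq C(\|D^2g\|_\infty+\osc(g))$.

\step{1}{Cases (i) and (ii).} In case (i), take $g=\inf u$, $\omega=\osc(u)+1$ and $\Lambda$ large. In case (ii), choose $R$ with $\|u-u*\varrho_R\|_\infty\leq\varepsilon_0/2$, and take $g=u*\varrho_R-\varepsilon_0/2$, $\omega=\varepsilon_0$ and $\Lambda$ large.

\step{2}{A H\"older bound in case (iii).} This step follows~\cite{CDLP,BKLT}. Let $\gamma=(m-2)/(m-1)$, so that $m(\gamma-1)=\gamma-2$. Fix $y$ and $M\geq\osc(u)+1$. If $u-u(y)-M|\cdot-y|^\gamma$ is positive somewhere, it has a maximum point $x$ with $0<r=|x-y|<1$. By the concavity of $s\mapsto s^{\gamma/2}$,
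\[
u(x+\xi)\leq u(x)+p\cdot\xi+\tfrac\gamma2Mr^{\gamma-2}|\xi|^2\quad\mbox{for all }\xi,\qquad p=\gamma Mr^{\gamma-2}(x-y).
\]
The subsolution inequality and (HC) yield
\[
\big(b_m(\gamma M)^m-CM\big)r^{\gamma-2}\leq K+\lambda\|u\|_\infty+C_\nu\osc(u),
\]
which fails for large $M$. For such $M$ we therefore have $|u(x)-u(y)|\leq M|x-y|^\gamma$ for all $x,y$.

\step{3}{Conclusion in case (iii).} For $s\geq1$, let $R=s^{1-m}$, $g=u*\varrho_R-MR^\gamma$ and $\omega=2MR^\gamma=2Ms^{2-m}$. By Step 2, $\|Dg\|_\infty\leq CMR^{\gamma-1}=CMs$ and $\|\LL g\|_\infty\leq CMR^{\gamma-2}=CMs^m$. The first two conditions in~\eqref{three} thus hold with $\Lambda=C's$, for some $C'$ independent of $s$. The third holds for large $s$, since $2-m<m+1-k$.
\end{proof}

\section{Optimality of the assumptions.}\label{sec4}

\subsection{The growth of $H_x$.}

\begin{prop}\label{sharp}
Let $d\geq3$, $1<\alpha\leq2$, $m>\alpha$ and $k=(\alpha m-1)/(\alpha-1)$. There is a Hamiltonian satisfying (HC), (H1), (H2)$_k$ and (H3) for which the equation $(-\Delta)^{\alpha/2}u+H(x,Du)=0$ in $\R^d$ has a continuous, compactly supported solution that is not Lipschitz near the origin.
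\end{prop}

\begin{proof}
Let $\LL=-(-\Delta)^{\alpha/2}$ and $\gamma=(m-\alpha)/(m-1)\in(0,1)$. Then $m(\gamma-1)=\gamma-\alpha$ and $k=m+1/(1-\gamma)$. Set $\eta=\gamma/d$, fix $0<\varepsilon<\eta^{2/\gamma}$, and define
\[
Q(x)=x_1^2+x_2^2+\varepsilon(x_3^2+\dots+x_d^2),\qquad U(x)=Q(x)^{\gamma/2}-\eta|x|^\gamma .
\]
The function $U$ is $\gamma$-homogeneous and takes both signs. Its gradient does not vanish in $\R^d\setminus\{0\}$. Where $U\neq0$ this follows from Euler's identity. Where $U=0$, $DU$ is a positive multiple of the gradient of the nondegenerate form $Q-\eta^{2/\gamma}|x|^2$.

Since $\Delta Q\geq4$, $|DQ|^2\leq4Q$ and $Q\leq|x|^2$, we have for $x\neq0$
\[
\Delta Q^{\gamma/2}\geq\gamma^2Q^{\gamma/2-1}\geq\gamma^2|x|^{\gamma-2}>\eta\,\Delta|x|^\gamma .
\]
As $U\in W^{2,1}_{\rm loc}(\R^d)$, its means over spheres centered at $x\neq0$ exceed $U(x)$. Hence $\LL U>0$ outside the origin, also when $\alpha<2$; the integral converges because $\gamma<\alpha$. Therefore $a=\LL U/|DU|^m$ is smooth, positive and $0$-homogeneous in $\R^d\setminus\{0\}$.

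By homogeneity, $|DU(x)|^{1/(1-\gamma)}|x|\geq s_0>0$. Take a smooth $\zeta:[0,\infty)\to[0,1]$, equal to $0$ near $0$ and to $1$ on $[s_0,\infty)$, with $\sup_s|s\zeta'(s)|$ small. Define
\[
\tilde a(\xi)=1+\zeta(|\xi|)(a(\xi)-1),\qquad H_0(x,p)=|p|^m\,\tilde a\big(|p|^{1/(1-\gamma)}x\big).
\]
Then $\LL U=H_0(x,DU)$ for $x\neq0$. The function $\tilde a$ is Lipschitz and lies between two positive constants, and $\xi\cdot D\tilde a(\xi)$ is uniformly small. So $H_0$ satisfies (HC), (H2)$_k$, (H3) and~\eqref{structure}. Integrating the derivative of $s\mapsto H_0(x,sp)/s$ over $[1,1/\mu]$ gives (H1).

Let $u=\chi U$, where $\chi\in C^\infty_c(\R^d)$ equals $1$ in $B_2$, and let $f=\LL u-H_0(x,Du)$ for $x\neq0$. In $B_2$ we have $f=\LL(u-U)$, which is smooth there. It follows that $f$ extends to a bounded Lipschitz function in $\R^d$. With $H=H_0-f$, the equation holds classically for $x\neq0$. No smooth function touches $u$ at the origin, from above or from below, because $U$ takes both signs and $\gamma<1$. Thus $u$ is a viscosity solution.
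\end{proof}

This shows that the exponent in Corollary~\ref{cor1} is optimal in case (a) for $m>2$, and in case (b) for $m>\alpha$. It also settles the range of $k$ under (H1).

\begin{cor}\label{corsharp}
Let $d\geq3$, $m>1$ and $k\geq1$. Bounded uniformly continuous solutions are Lipschitz continuous for all equations~\eqref{eq} satisfying (HC), (H1), (H2)$_k$ and (H3) if and only if $k\leq m+1$ or $k<2m-1$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{teo2}. For necessity, use Proposition~\ref{sharp} with $\alpha=2$ if $m>2$. If $m\leq2$, let $\alpha$ increase to $m$, so that $(\alpha m-1)/(\alpha-1)$ decreases to $m+1$.
\end{proof}

\subsection{Failure without both (D) and (H1).}

\begin{teo}\label{teo3}{\bf (Coercivity is not always enough)}
Let $d\geq4$ and $m>1$, and let $\nu$ satisfy (M) and $\int_B|z|\,\nu(dz)=\infty$. There exist a jump function $j=j(z)$ with $|j(z)|\leq|z|$, and a bounded uniformly continuous $h:\R^d\times\R^d\to\R$, Lipschitz in $x$ uniformly in $p$, such that
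\[
-\I^j(u,x)+|Du|^m+h(x,Du)=0\quad\mbox{in }\R^d
\]
has a smooth, bounded, uniformly continuous solution with $\sup|Du|=\infty$.
\end{teo}

When $\int_B|z|\,\nu(dz)<\infty$, Proposition~\ref{examples} gives (D) for every $j$, and Corollary~\ref{cor1} applies with $k=m$. We thus obtain a characterization.

\begin{cor}
Let $d\geq4$ and let $\nu$ satisfy (M). The conclusion of \cite[Theorem 3.1]{BLT} remains true for all admissible $A$, $j$ and $H$, with (HC) in place of (H1), if and only if $\int_B|z|\,\nu(dz)<\infty$.
\end{cor}

The example rests on the following observation. A periodic function does not see jumps which are multiples of its period, but it does see their compensator, which acts as a drift. When $\nu$ has infinite variation, this drift can be prescribed at each scale, and we choose it so as to cancel the slope of $|p|^m$.

Our functions depend on four space variables only, so we write $x=(s,y)\in\R\times\R^3$ and $p=(p_0,p')$ with $p'=(p_1,p_2,p_3)$. The jumps are in the direction of $s$, with signed length $\tau(z)$, $|\tau(z)|\leq|z|$. For a Borel set $E\subset B$, let
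\[
\LL_E\phi(s,y)=\int_E\big[\phi(s+\tau(z),y)-\phi(s,y)-\tau(z)\partial_s\phi(s,y)\big]\nu(dz).
\]
Whatever $\tau$ is, Taylor's formula gives
\begin{equation}\label{taylor}
\|\LL_E\phi\|_{C^1}\leq\|\phi\|_{C^3}\int_E|z|^2\nu(dz).
\end{equation}
We call \emph{dyadic} the numbers $2^{-i}$, where $i\geq0$ is an integer. The next lemma is proved in the Appendix.

\begin{lema}\label{block}
Let $\nu$ be as in Theorem~\ref{teo3}. Let $n\geq1$ be an integer, $c_0\in\R$, $r_0\in(0,1]$, and let $\epsilon_0$ be dyadic. There exist an annulus $E=B_{r_0}\setminus B_{r_*}$ with $r_*>0$, a dyadic $\epsilon_*\leq\epsilon_0$, a Borel function $\tau:E\to\epsilon_*\Z$ with $|\tau(z)|\leq|z|$, and functions $u(x)$, $h(x,p)$ vanishing for large $|y|$, such that:

\noindent (i) $u$ is smooth and $\epsilon_0$-periodic in $s$, $|u|\leq1/n$ and $\max\partial_su\geq n$;

\noindent (ii) $h$ is uniformly continuous, $1$-Lipschitz in $x$, and $|h|\leq1/n$;

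\noindent (iii) $c_0\partial_su+\LL_Eu=|Du|^m+h(x,Du)$ everywhere.
\end{lema}

\begin{proof}[Proof of Theorem~\ref{teo3}]
We apply Lemma~\ref{block} for $n=1,2,\dots$ to obtain $E^n,u^n,h^n$ and the values of $\tau$ on $E^n$. For $n=1$ take $c_0=0$ and $r_0=\epsilon_0=1$. For $n\geq2$, take
\[
c_0=c^n:=-\int_{E^1\cup\dots\cup E^{n-1}}\tau\,d\nu ,
\]
let $\epsilon_0$ be the previous $\epsilon_*$, and choose $r_0$ below the previous $r_*$ with $\|u^{n-1}\|_{C^3}\int_{B_{r_0}}|z|^2d\nu\leq2^{-n}$. Set $\tau=0$ outside $\bigcup_nE^n$, $j(z)=(\tau(z),0,\dots,0)$ and $c^1=0$. After translations in $y$, the pairs $(u^n,h^n)$ are supported in cylinders $\R\times\{|y-y^n|\leq R^n\}$ at mutual distance at least $1$.

The jumps coming from $E^1,\dots,E^{n-1}$ are periods of $u^n$. Hence
\[
\I^j(u^n,\cdot)=c^n\partial_su^n+\LL_{E^n}u^n+f^n=|Du^n|^m+h^n(x,Du^n)+f^n,
\]
where $f^n=\LL_{E^{n+1}\cup E^{n+2}\cup\cdots}\,u^n$ satisfies $\|f^n\|_{C^1}\leq2^{-n-1}$ by~\eqref{taylor}. Let $u=\sum_nu^n$ and $h=\sum_n(h^n+f^n)$. Because the cylinders are separated, both series are locally finite and converge uniformly. All the stated properties follow.
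\end{proof}

\section{Application: the ergodic problem in the periodic setting.}\label{sec5}

Under (D), the following result removes (H1) from \cite[Proposition 4.1]{BLT}.

\begin{teo}
Let $\sigma$, $j$ and $H$ be $\Z^d$-periodic in $x$. Assume (D), (HC) and (H2)$_k$ with $k<2m-1$. For each $\lambda>0$, equation~\eqref{eq} has a unique continuous periodic solution $u_\lambda$, and $\|Du_\lambda\|_\infty$ is bounded independently of $\lambda$. Moreover, there is a unique $c\in\R$ for which
\[
-\Tr(A(x)D^2w)-\I^j(w,x)+H(x,Dw)=-c\quad\mbox{in }\T^d
\]
has a solution $w\in W^{1,\infty}(\T^d)$.
\end{teo}

\begin{proof}
A periodic function satisfies $\osc(u)\leq\sqrt d\,\|Du\|_\infty$. As $m>1$, \eqref{bound} shows that continuous periodic solutions are $L_0$-Lipschitz, where $L_0$ depends only on the data and $\|H(\cdot,0)\|_\infty$.

Let $u,v$ be periodic and as in Subsection~\ref{setting}. Take $\psi=0$ and $\varphi(\xi)=\min(|\xi|^2/\varepsilon^2,M)$ with $M>\osc(u)+\osc(v)$. As usual $r/\varepsilon\to0$ when $\varepsilon\to0$, while $\kappa=2/\varepsilon^2$ and $L=2\sqrt M/\varepsilon$. Lemma~\ref{doubling} with $t=0$ gives
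\begin{equation}\label{comp}
\lambda\max(u-v)\leq\limsup_{\varepsilon\to0}\big[\tilde H(\bar y,p)-H(\bar x,p)\big].
\end{equation}
If $u$ is Lipschitz, then $p$ stays bounded. So~\eqref{comp} yields the uniqueness of $u_\lambda$ and, applied with $\lambda=0$ to $H+c$ and $H+c'$, the uniqueness of $c$.

For existence, let $\chi$ be a compactly supported cut-off function equal to $1$ in $B_{L_0+1}$. The Hamiltonian $\chi(p)H(x,p)+(1-\chi(p))b_m|p|^m$ satisfies (HC) and (H2)$_k$ with the same constants, and it is Lipschitz in $x$ uniformly in $p$. By~\eqref{comp}, comparison holds for it when $\lambda>0$, and Perron's method with constant barriers gives a continuous periodic solution $u_\lambda$. This function is $L_0$-Lipschitz, so it solves~\eqref{eq}. Along a subsequence $\lambda\to0$, we have $\lambda u_\lambda\to c$ and $u_\lambda-u_\lambda(0)\to w$ uniformly, and we conclude by stability.
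\end{proof}

\appendix
\section{}

We prove Lemma~\ref{block}. The derivative $\partial_su$ is raised from $0$ to $n$ in $N$ steps of size $\delta=n/N\leq1$. The integer $N$ depends only on $n$ and $m$, and is specified in Step 5.

For $l=1,\dots,N$ we choose positive numbers $r_l$, $\eta_l$, $\epsilon_l$, in this order, each one small in terms of all the earlier choices. The $\epsilon_l$ are dyadic and decreasing. We write $o(1)$ for a quantity which can be made arbitrarily small in this way, uniformly in $x$. Only finitely many such quantities occur.

\step{1}{The jumps.} Let $q_l=l\delta$ and $\bar c_l=(q_l^m-q_{l-1}^m)/\delta$. Take $r_l$ smaller than $r_0$ and than the inner radii of $E_1,\dots,E_{l-1}$. Since $\nu$ has infinite variation, there are an annulus $E_l=B_{r_l}\setminus B_{r_l'}$ with $r_l'>0$, and a number $t_l\in[-1,1]$, such that $t_l\int_{E_l}|z|\,d\nu=c_{l-1}-\bar c_l$. They are fixed before $\eta_l$ and $\epsilon_l$. On $E_l$, let $\tau(z)$ be $t_l|z|$ rounded towards zero to a multiple of $\epsilon_l$. Set
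\[
\beta_l=-\int_{E_l}\tau\,d\nu,\qquad c_l=c_{l-1}+\beta_l .
\]
We require $\epsilon_l\nu(E_l)\leq1/N$, so that $|c_l-\bar c_l|\leq1/N$. In particular the $\beta_l$ are bounded independently of our choices. Finally $r_*=r_N'$, $\epsilon_*=\epsilon_N$, and $\tau=0$ in the rest of $E$.

\step{2}{The oscillations.} Let $\mathbf e(\theta)=(\cos2\pi\theta,\sin2\pi\theta,0)$. For $\xi\in\R^3$, let $2\pi\vartheta(\xi)$ be the polar angle of $(\xi_1,\xi_2)$. Define
\[
W(\theta,\xi)=\zeta_1(|(\xi_1,\xi_2)|)\,\zeta_2(\xi_3)\,\Sigma(\theta-\vartheta(\xi)).
\]
Here $\Sigma$ is smooth and $1$-periodic, with $\Sigma(\theta)=\theta$ for $|\theta|\leq\frac14$. The function $\zeta_1\in C_c^\infty(\frac14,\frac74)$ equals $1$ on $[\frac12,\frac32]$, and $\zeta_2\in C_c^\infty(-\frac34,\frac34)$ equals $1$ on $[-\frac12,\frac12]$. Thus $W$ is smooth, is supported in $\{|\xi|<2\}$, and does not depend on $\xi_3$ for $|\xi_3|\leq\frac12$. Moreover, with a smooth local branch of $\vartheta$,
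\begin{equation}\label{ramp}
W(\theta,\xi)=\theta-\vartheta(\xi)\quad\mbox{if }|\xi-\mathbf e(\theta)|<\tfrac12 .
\end{equation}
Let $\rho_l=10^{-l}$, $Y_0=0$ and $Y_l(s)=Y_{l-1}(s)+\rho_l\mathbf e(s/\epsilon_l)$. The tubes
\[
S_l=\{|y-Y_{l-1}(s)|\leq2\rho_l\},\qquad F_l=\{|y-Y_l(s)|<4\rho_{l+1}\}
\]
around these iterated helices satisfy $F_l\subset S_l\subset F_{l-1}$.

Let $G_l(\theta,s,y)=W(\theta,(y-Y_{l-1}(s))/\rho_l)$, which has bounded derivatives of all orders. For small $\epsilon_l$, the equation
\[
V=G_l(\theta,s-\epsilon_lV,y)
\]
has a unique solution $V=V_l(\theta,s,y)$, by contraction. By the implicit function theorem, $V_l$ is smooth and $\|V_l-G_l\|_{C^2}\to0$ as $\epsilon_l\to0$. By uniqueness, $V_l$ is $1$-periodic in $\theta$ and $\epsilon_0$-periodic in $s$, and it vanishes where $G_l$ does. We set
\[
w_l(s,y)=\epsilon_lV_l(s/\epsilon_l,s,y).
\]
This function is supported in $S_l$ and does not depend on $y_3$ for $|y_3|\leq\rho_l/2$. Also $|\partial_sw_l|\leq C_W:=\|\partial_\theta W\|_\infty+1$, and $|w_l|+|D_yw_l|\to0$ uniformly as $\epsilon_l\to0$.

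The purpose of the implicit definition is the exact identity
\begin{equation}\label{floor}
\partial_sw_l=1\quad\mbox{in }F_l .
\end{equation}
Indeed, let $\varsigma=s-w_l$. In $F_l$ and for small $\epsilon_l$, the point $(y-Y_{l-1}(\varsigma))/\rho_l$ is at distance less than $\frac12$ from $\mathbf e(s/\epsilon_l)$. By~\eqref{ramp}, locally $\varsigma=\epsilon_l\vartheta((y-Y_{l-1}(\varsigma))/\rho_l)$. Differentiating gives $|\partial_s\varsigma|\leq\epsilon_l\rho_l^{-1}\|Y_{l-1}'\|_\infty|\partial_s\varsigma|$, so $\partial_s\varsigma=0$.

We also need small terms which allow the level $l$ to be read from $\partial_{y_3}u$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac52]$ and to $0$ on $[3,\infty)$. Set
\[
\chi_l(x)=\chi(|y-Y_{l-1}(s)|/\rho_l),\qquad g_l(x)=\eta_l\,y_3\,\chi_l(x).
\]
Then $\chi_l=1$ near $S_l$, $\chi_l$ is supported in $F_{l-1}$, and $\partial_{y_3}g_l\leq\eta_l$. Define
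\[
v_l=\delta(w_1+\dots+w_l),\qquad v=v_N,\qquad g=g_1+\dots+g_N,\qquad u=v+g,
\]
with $v_0=0$. By~\eqref{floor}, $\partial_sv_l=q_l$ in $F_l$, and $\partial_su=n$ in $F_N$. Moreover $|u|+|D_yu|+\|g\|_{C^3}=o(1)$.

\step{3}{The action of the operator.} We claim that
\begin{equation}\label{action}
\LL_Eu=\sum_{l=1}^N\beta_l\big[\partial_s(v-v_{l-1})+Y_{l-1}'(s)\cdot D_y(v-v_{l-1})\big]+f,
\end{equation}
where $|f|+|\partial_sf|=o(1)$. The function $f$ so defined is smooth, periodic in $s$ and compactly supported in $y$. By~\eqref{taylor}, the terms $\LL_Eg$ and $\LL_{E_i}w_l$, $i>l$, are $o(1)$ in $C^1$. It therefore suffices to show that $|e|+|\partial_se|=o(1)$ for
\[
e=\LL_{E_i}w_l-\beta_i\big(\partial_sw_l+Y_{i-1}'\cdot D_yw_l\big),\qquad i\leq l .
\]
On $E_i$, $\tau$ is a multiple of $\epsilon_i,\dots,\epsilon_l$. Hence $e=\epsilon_l(\mathcal RV_l)(s/\epsilon_l,s,y)$, where
\[
\mathcal RV=\int_{E_i}\big[V(\theta,s+\tau,y)-V(\theta,s,y)+\tau\,Y_{i-1}'(s)\cdot D_yV(\theta,s,y)\big]\,d\nu .
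\]
For the same reason, $Y_{l-1}(s+\tau)-Y_{l-1}(s)=Y_{i-1}(s+\tau)-Y_{i-1}(s)$ on $E_i$. By Taylor's formula, the integrand of $\mathcal R(\partial_\theta G_l)$ is then bounded by $C\tau^2$, where $C$ depends only on $N$ and $Y_{i-1}$. Since $\partial_se=\mathcal R(\partial_\theta V_l)+\epsilon_l\partial_s(\mathcal RV_l)$, we obtain, with a constant of the same kind,
\[
|e|+|\partial_se|\leq C\int_{B_{r_i}}|z|^2d\nu+C\nu(E_i)\big(\|V_l-G_l\|_{C^2}+\epsilon_l\|V_l\|_{C^2}\big).
\]
This is $o(1)$, because $r_i$ is chosen after $Y_{i-1}$, and $\epsilon_l$ after $E_i$.

\step{4}{The right-hand side of~\eqref{action} as a function of $(x,Du)$.} Let
\[
a_l=\|D_y(v-v_{l-1})\|_\infty+\sum_{i>l}\|D_yg_i\|_\infty,\qquad\bar\eta_l=\eta_1+\dots+\eta_l,\qquad\bar\eta_0=0 .
\]
The number $a_l$ can be made small in terms of everything chosen before $\epsilon_l$, and we require $a_l\leq\eta_l/2$. Let $\kappa_l(y_3,p_3)$ be a Lipschitz function with values in $[0,1]$ such that
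\begin{align*}
\kappa_l&=1\quad\mbox{if }|y_3|\leq2\rho_l\mbox{ and }p_3\geq\bar\eta_{l-1}+\eta_l/2,\\
\kappa_l&=0\quad\mbox{if }|y_3|\geq3\rho_l\mbox{ or }p_3\leq\bar\eta_{l-1}.
\end{align*}
For $|y_3|\leq3\rho_l$ we have $\partial_{y_3}v_{l-1}=0$. So in $S_l$ we have $\partial_{y_3}u\geq\bar\eta_l-a_l$, and $\kappa_l(y_3,\partial_{y_3}u)=1$. Outside $F_{l-1}$, either $|y_3|\geq3\rho_l$ or $\partial_{y_3}u\leq\bar\eta_{l-1}$, and $\kappa_l(y_3,\partial_{y_3}u)=0$. Now $\partial_sv_{l-1}=q_{l-1}$ in $F_{l-1}$, and $v-v_{l-1}$ is supported in $S_l$. We deduce that
\begin{equation}\label{marker}
\partial_s(v-v_{l-1})=\kappa_l(y_3,\partial_{y_3}u)\,(\partial_sv-q_{l-1})\quad\mbox{everywhere.}
\end{equation}

Let $\Pi_l$ be the projection of $\R^3$ onto the closed ball of radius $a_l$ centered at $0$, and define
\begin{align*}
\mathcal F(x,p)=c_0p_0+f(x)&+\sum_{l=1}^N\beta_l\,\kappa_l(y_3,p_3)\big(p_0-\partial_sg(x)-q_{l-1}\big)\\
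&+\sum_{l=1}^N\beta_l\,\chi_l(x)\,Y_{l-1}'(s)\cdot\Pi_l\big(p'-D_yg(x)-D_yv_{l-1}(x)\big).
\end{align*}
For $p=Du$, the argument of $\Pi_l$ is $D_y(v-v_{l-1})$. It has length at most $a_l$ and vanishes outside $S_l$, while $\chi_l=1$ in $S_l$. Hence~\eqref{action} and~\eqref{marker} give
\begin{equation}\label{exact}
c_0\partial_su+\LL_Eu=\mathcal F(x,Du).
\end{equation}
The function $\mathcal F$ is Lipschitz in $(x,p)$ on each set where $p_0$ is bounded, and its Lipschitz constant in $s$ is $o(1)$. To see the latter, note that $\partial_sD_y(v_{l-1}+g_1+\dots+g_{l-1})=0$ in the open set $F_{l-1}$, which contains the support of $\chi_l$. This follows from~\eqref{floor} and from $g_i=\eta_iy_3$ in $F_{l-1}$ for $i<l$. The Lipschitz constant in $s$ is therefore at most
\[
\|\partial_sf\|_\infty+\sum_l|\beta_l|\Big(\|\partial_s^2g\|_\infty+a_l\|\partial_s(\chi_lY_{l-1}')\|_\infty+\|Y_{l-1}'\|_\infty\sum_{i\geq l}\|\partial_sD_yg_i\|_\infty\Big),
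\]
and each term is $o(1)$ by the order of the choices.

\step{5}{Comparison with $|Du|^m$.} Since $a_l\|Y_{l-1}'\|_\infty=o(1)$, \eqref{action} and~\eqref{exact} give
\[
\mathcal F(x,Du)=\delta\sum_{i=1}^Nc_i\,\partial_sw_i+o(1).
\]
Set $S_{N+1}=\emptyset$. In $S_l\setminus S_{l+1}$ we have $\partial_sv=q_{l-1}+\delta\partial_sw_l$ and
\[
\delta\sum_{i=1}^Nc_i\,\partial_sw_i=q_{l-1}^m+\delta\sum_{i<l}(c_i-\bar c_i)+\delta c_l\,\partial_sw_l .
\]
Outside $S_1$ both quantities vanish. Recall that $|c_i-\bar c_i|\leq1/N$, $|c_l|\leq mn^{m-1}+1$ and $|\partial_sw_l|\leq C_W$. It follows that
\[
\big|\mathcal F(x,Du)-|\partial_su|^m\big|\leq C(n,m)\,\delta+o(1).
\]
We fix $N$ at the outset so that $C(n,m)\delta\leq1/(4n)$. We then fix the other parameters so that $|u|\leq1/n$, $|Du|\leq P:=n+C_W+1$, $\mathcal F$ is $\frac14$-Lipschitz in $s$, and
\begin{equation}\label{close}
\big|\mathcal F(x,Du)-|(\partial_su,tD_yu)|^m\big|\leq1/n\quad\mbox{for all }t\in[0,1].
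\end{equation}

\step{6}{Conclusion.} The dependence on $y$ is made small by a dilation, which commutes with $\LL_E$. For $R\geq1$ let
\[
\tilde u(s,y)=u(s,y/R),\qquad\tilde{\mathcal F}(s,y,p)=\mathcal F(s,y/R,p_0,Rp').
\]
Then~\eqref{exact} holds for $\tilde u$ and $\tilde{\mathcal F}$. For large $R$, $\tilde{\mathcal F}$ is $\frac12$-Lipschitz in $x$ on $\{|p|\leq P+1\}$. By~\eqref{close}, $|\tilde{\mathcal F}(x,D\tilde u)-|D\tilde u|^m|\leq1/n$. This difference vanishes for $|y|\geq R$, since $\tilde u=0$ for $|y|\geq R/2$.

Let $\zeta(y,p)$ be a smooth compactly supported function with values in $[0,1]$ and $|D_y\zeta|\leq\frac12$, equal to $1$ if $|y|\leq R$ and $|p|\leq P$, and to $0$ if $|p|\geq P+1$. Let $\mathcal T$ be the projection of $\R$ onto $[-1/n,1/n]$. Then $\tilde u$ and
\[
h(x,p)=\zeta(y,p)\,\mathcal T\big(\tilde{\mathcal F}(x,p)-|p|^m\big)
\]
satisfy (i), (ii) and (iii). \qed

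\end{document}
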